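\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assu}{Assumption}[section]
\newcommand\E{{\mathbb E}}
\newcommand\R{{\mathbb R}}
\newcommand\X{{\mathcal X}}
\newcommand\M{{\mathcal M}}
\newcommand\T{{\mathcal T}}
\newcommand\W{{\mathcal W}}
\newcommand\intr{\operatorname{int}}
\newcommand\diam{\operatorname{diam}}
\newcommand\step[1]{\par\smallskip\noindent\textbf{\textit{#1}}}
\numberwithin{equation}{section}
\title{\bf Stationary states of hard spheres driven by a wall of nonuniform temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ elastic hard spheres in a strictly convex container of dimension at least three, whose wall re-emits them at a position-dependent temperature. A Lyapunov estimate of Khasminskii type shows that the process does not explode. We then prove that it has a unique stationary state and converges to it in total variation. The temperature differences are arbitrary, and in dimension three every packing fraction below $\pi/6$ is covered, for almost every small diameter.
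\end{abstract}

\section{Introduction and Motivation}

The diffuse reflection law
\begin{equation}\label{maxwell}
\mathfrak m_y(dw)=(2\pi)^{-\frac{d-1}2}\,T(y)^{-\frac{d+1}2}\,(w\cdot\nu(y))_+\,e^{-|w|^2/2T(y)}\,dw
\end{equation}
was proposed by Maxwell in 1879 as a model of a wall kept at temperature $T$. A particle which reaches the point $y$ of the wall, where the inward normal is $\nu(y)$, leaves with a new velocity drawn from $\mathfrak m_y$. Elastic spheres enclosed by such a wall form the most direct mechanical model of a heat conducting fluid. For constant $T$ the Gibbs measure is invariant. For nonconstant $T$ there is no formula, and one has to ask whether a stationary state exists, whether it is unique, and whether the system approaches it. See Bonetto, Lebowitz and Rey-Bellet \cite{BLR} for the place of this question in the theory of heat conduction.

Mechanical systems with stochastic walls were studied by Goldstein, Lebowitz and Presutti \cite{GLP}. Goldstein, Kipnis and Ianiro \cite{GKI} answered all three questions for particles with a long-range repulsive pair potential. Theirs is the closest result to ours. Particles which do not interact were treated by Khanin and Yarmola \cite{KY} and Bernou \cite{Bernou}, among others. There is also an extensive theory of oscillators coupled to heat baths, see \cite{EPR,RT,CEHR,Lu}. For hard spheres, Le Bihan \cite{LeBihan} studied the Boltzmann--Grad limit with random reflections which conserve energy, and Sim\'anyi \cite{Simanyi} completed the proof of ergodicity of the isolated system on a torus. In both cases an invariant measure is known in advance.

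Hard spheres with the boundary condition \eqref{maxwell} present three difficulties. No force drives a sphere to the wall, so a sphere in a dense system may feel the noise only through many collisions. The number of wall collisions in a given time has no deterministic bound, and each of them can supply energy. Finally, the dynamics is discontinuous at multiple collisions, so the usual compactness argument for invariant measures does not apply.

We answer all three questions for hard spheres in dimension $d\ge3$, for any number of spheres and any temperature profile. There are two geometric assumptions. The first holds for almost every diameter. The second says that the spheres are able to change places.

Our starting point is the method used by Brze\'zniak and Zhu \cite{BZ} for beam equations with jump noise, see also \cite{BMS,Kh}. There, as here, the jumps act on the velocity alone. The energy serves as a Lyapunov function in a stopped estimate of Khasminskii type, and a cross term between position and velocity makes the dissipation visible. We use two cross terms. The first, $\langle e(x),v\rangle$, helps to count collisions. The second is the virial $\langle x,v\rangle$, familiar from \cite{Illner}, and it forces the energy to reach the wall. The rescaling at high energy follows an idea of \cite{RT}.

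To spread the noise to all the spheres, we keep one sphere at the wall and use it as an arbitrarily fast probe. We combine an induction on the number of spheres with two ideas from control theory, namely manifolds of maximal dimension \cite{Krener} and Poincar\'e recurrence \cite{Lobry}. The same probe then removes multiple contacts. To our knowledge, even the existence of a stationary state with a density was not known for this model when $T$ is nonconstant.

\section{Main results}

Let $d\ge3$ and let $D\ni0$ be a bounded open convex subset of $\R^d$ whose boundary, the \emph{wall}, is of class $C^\infty$ and contains no segment. It is the region available to the centres of $N$ balls of unit mass and diameter $a$. The temperature is a Borel function $T:\partial D\to[T_-,T_+]\subset(0,\infty)$. For $x\in\bar D^N$ define the gaps
\[
g_{ij}(x)=|x_i-x_j|-a\quad(i<j),\qquad g_i(x)=\operatorname{dist}(x_i,\partial D).
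\]
An index $\alpha$ with $g_\alpha(x)=0$ is a \emph{contact} of $x$. We fix a connected component $\Omega$ of the set where all gaps are positive. States are pairs $\zeta=(x,v)\in\bar\Omega\times\R^{dN}$.

\begin{defi}
In the \textbf{hard sphere process} the balls move freely between collisions. Two colliding balls exchange their velocity components along the line of centres. A ball reaching $y\in\partial D$ is emitted with a velocity of law $\mathfrak m_y$. A piece of trajectory is \textbf{regular} if it has finitely many collisions, and each has exactly one contact and nonzero normal velocity. A \textbf{wall state} is a state whose only contact is that of a ball $k$ waiting to be emitted; we then put $v_k=0$.
\end{defi}

The wall states form a smooth manifold $\Sigma$. Let $t_1<t_2<\dots$ be the times of the wall collisions, $Z_1,Z_2,\dots$ the corresponding wall states, and $n(t)$ the number of wall collisions in $[0,t]$. We use two classical facts.
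\begin{enumerate}
\item[(F1)] The number of collisions of $N$ equal elastic balls in $\R^d$ is bounded by a constant independent of the trajectory \cite{BFK}.
\item[(F2)] For a billiard in a bounded domain with piecewise smooth boundary, almost every trajectory is regular on all bounded time intervals. The flow preserves Lebesgue measure and the collision map preserves the flux measure \cite[Chapter 6]{CFS}.
\end{enumerate}
Between wall collisions the centre of mass moves uniformly, so such a flight lasts at most $N\diam D/|\sum_iv_i|$. Since $\mathfrak m_y$ has a bounded density,
\begin{equation}\label{flight}
\E[t_{m+1}-t_m\mid Z_1,\dots,Z_m]\le C.
\end{equation}
By (F2), the flight from wall to wall preserves the flux measure weighted by $e^{-|v|^2/2T}$ when $T$ is constant, and so does the emission. Null sets do not depend on the profile $T$. Consequently the set $\X$ of states from which the trajectory is almost surely regular up to every $t_m<\infty$ has full Lebesgue measure. The process does not leave $\X$, and we take $\X$ as the state space.

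\begin{assu}[No jamming]\label{A1}
For every $x\in\bar\Omega$ there is $e\in\R^{dN}$ with $\langle e,\nabla g_\alpha(x)\rangle>0$ for all contacts $\alpha$ of $x$.
\end{assu}

\begin{theorem}\label{thm1}
Under Assumption \ref{A1}, $t_m\to\infty$ almost surely for every initial state $\zeta=(x,v)\in\X$. Moreover, there is $V_0$, independent of $\zeta$, such that the first time $\sigma$ at which $|v(\sigma)|\le V_0$ satisfies $\E_\zeta\, n(\sigma)\le|v|^2$.
\end{theorem}

For the long time behaviour we need one more hypothesis.

\begin{assu}[Fluidity]\label{A2}
The component $\Omega$ is invariant under all permutations of the balls.
\end{assu}

\begin{theorem}\label{thm2}
Under Assumptions \ref{A1} and \ref{A2}, the hard sphere process has exactly one invariant probability measure $\mu$ on $\X$. This measure is equivalent to Lebesgue measure on $\Omega\times\R^{dN}$, and the transition probabilities satisfy
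\[
\lim_{t\to\infty}\|P_t(\zeta,\cdot)-\mu\|_{TV}=0\qquad\text{for every }\zeta\in\X.
\]
\end{theorem}

\begin{remark}
(1) In particular, every absolutely continuous initial law converges to $\mu$. For constant $T$ the limit is the Gibbs measure on $\Omega\times\R^{dN}$.

(2) Some null set has to be excluded, since every state with $v=0$ and no contacts is a fixed point.

(3) We obtain no rate of convergence, and the proof of Theorem \ref{thm2} does not cover $d=2$.
\end{remark}

\section{Hard sphere fluids at positive density}

Here we verify the two assumptions. The first part of the next proposition is close to the description of critical radii in \cite{BBK}. The second is a sliding puzzle argument in the spirit of \cite{Wilson}.

\begin{proposition}
(1) For all $a$ outside a Lebesgue null set, Assumption \ref{A1} holds for every $N$ and every component $\Omega$.

(2) Suppose that $D$ contains a union of closed cubes of a cubic lattice of mesh larger than $a$. If this union is connected through $(d-1)$-dimensional faces and has at least $N+2$ vertices, then some component $\Omega$ satisfies Assumption \ref{A2}.
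\end{proposition}

\begin{proof}
(1) If the assumption fails at $x$, separation of convex sets gives $\lambda_\alpha\ge0$, indexed by the contacts and not all zero, with $\sum\lambda_\alpha\nabla g_\alpha(x)=0$. The gradients of the wall contacts are independent, so we may normalise $\sum\lambda_{ij}=1$. Let $b$ balls touch the wall. Then $(x,(\lambda_{ij}))$ is a critical point of the smooth function $\sum\lambda_{ij}|x_i-x_j|^2$ on
\[
(\partial D)^b\times\R^{d(N-b)}\times\Big\{\sum\lambda_{ij}=1\Big\},
\]
with critical value $a^2$. There are countably many such functions, and Sard's theorem applies.

(2) The graph formed by the edges of the cubes is $3$-connected, because each cube is, and adjacent cubes share at least four vertices. Put the balls on a connected set of $N$ vertices. A ball can slide along an edge to a vacant vertex with all gaps positive. Let $p,q$ be adjacent occupied vertices. The graph without $p,q$ is connected, so two vacancies can be brought to the other corners of a square containing the edge $pq$. Exchange the two balls within this square and undo the earlier moves. The transpositions obtained in this way generate all permutations.
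\end{proof}

For example, let $d=3$ and $\varphi<\pi/6$. For almost every sufficiently small $a$, and every $N$ with packing fraction $N\pi a^3/(6|D|)\le\varphi$, Theorems \ref{thm1} and \ref{thm2} apply to the component of the above lattice configuration.

\section{Proofs}

Constants $c,C>0$ may depend on $D,N,a,T_\pm$. By Assumption \ref{A1} and a partition of unity, there are a smooth vector field $e$ with $|e|\le1$ and numbers $c_0,\delta_0\in(0,1)$ such that
\begin{equation}\label{field}
\langle e(x'),\nabla g_\alpha(x)\rangle\ge c_0|\nabla g_\alpha(x)|\quad\text{if }x,x'\in\bar\Omega,\ g_\alpha(x)=0,\ |x-x'|\le\delta_0.
\end{equation}
Write $w^-,w^+$ for the velocities of a ball before and after a wall collision. Let $S(t)$ and $G(t)$ be the sums of $|w^-|^2$ and $|w^+|^2$ up to time $t$, so that
\[
|v(t)|^2=|v(0)|^2-S(t)+G(t).
\]
Let $\Lambda(t)$ be the sum, up to time $t$, of the sizes of the jumps of $v$ at pair collisions and of $|w^-|+|w^+|$ at wall collisions. The proof of Theorem \ref{thm1} rests on three lemmas.

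\begin{lem}\label{impulse}
Let $|e|\le1$ and $v^m=v^{m-1}+J_m+E_m$, where
\[
\langle e,J_m\rangle\ge c|J_m|,\qquad |E_m|\le\tfrac c4|J_m|,
\]
\[
|v^{m-1}+J_m|^2\le|v^{m-1}|^2+M|J_m|,\qquad|\langle v^0,J_m\rangle|\le M|J_m|.
\]
Then $\sum|J_m|\le12M/c^2$.
\end{lem}

\begin{proof}
Put $y_m=v^m-v^0$ and $L_m=\sum_{l\le m}|J_l|$. We have $|y_{m-1}+J_m|^2\le|y_{m-1}|^2+3M|J_m|$, and induction gives $|y_m|\le(3ML_m)^{1/2}+cL_m/4$. On the other hand, $|y_m|\ge\langle e,y_m\rangle\ge3cL_m/4$.
\end{proof}

Call an emission \emph{$\eta$-gentle} if $|w^+-w^-_{\rm tan}-\eta\nu|\le c_0\eta/4$, where $w_{\rm tan}$ denotes the part of $w$ tangent to the wall. Suppose that a trajectory starting at $(x^0,v^0)$ stays within $\delta_0$ of $x^0$, that its emissions are $\eta$-gentle, and that $|\langle v^0,\nabla g_\alpha(x)\rangle|\le M$ at each collision. Apply the lemma with $J_m$ equal to the jump at a pair collision and to $(\eta+|w^-\cdot\nu|)\nu$ at a wall collision. This gives
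\begin{equation}\label{gentle}
|v(t)-v^0|\le C(M+\eta),\qquad n(t)\le C(1+M/\eta).
\end{equation}
The same bounds hold for a group of balls which does not meet the others.

\begin{lem}\label{blocks}
For every $\varepsilon>0$ there is $C_\varepsilon$ with the following property. If $V\ge C_\varepsilon$ and $\zeta=(x^0,v^0)\in\X$ has $|v^0|\le2V$, then some integer $\kappa=\kappa(\zeta)\in[1,C_\varepsilon]$ satisfies
\[
\kappa\le\E_\zeta\big[C_\varepsilon1_{\{t_\kappa>V^{-2}\}}+\min(\varepsilon\Lambda(t_\kappa),C_\varepsilon)\big].
\]
\end{lem}

\begin{proof}
Put $b_{ij}=|\langle v^0,\nabla g_{ij}(x^0)\rangle|$ and $b_i=|v_i^0|$. Constants $1=M_0<M_1<\dots<M_{N^2+1}$ will be chosen below. Take the least $l$ such that no $b_\alpha$ lies in $(M_l,M_{l+1}]$. Call $\alpha$ slow if $b_\alpha\le M_l$, and fast otherwise. Let $\theta$ be the minimum of $V^{-2}$ and the time of the first collision with a fast index. Consider the event that all emissions before $\theta$ are $1$-gentle.

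As long as $|v|\le3V$, we have $|x-x^0|\le3/V$ before $\theta$. Hence $\langle v^0,\nabla g_{ij}(x)\rangle$ changes by at most $C$, and \eqref{gentle} gives $|v-v^0|\le CM_l$. For large $V$ this maintains $|v|\le3V$, by induction on the collisions. By \eqref{gentle} there is also an integer $\kappa_l\le CM_l$ with $t_{\kappa_l}>\theta$ on our event. Before $\theta$ we have $|w^-|\le CM_l$. The event therefore has probability at least some $\pi_l>0$ which depends only on $M_l$.

On this event, either $t_{\kappa_l}>V^{-2}$, or a fast collision contributes at least $M_{l+1}-CM_l$ to $\Lambda(t_{\kappa_l})$. It suffices to choose the constants successively so that $\varepsilon\pi_l(M_{l+1}-CM_l)\ge\kappa_l$, and then to take $C_\varepsilon$ large.
\end{proof}

The next lemma says that weak wall collisions cannot confine the system, however many of them there are.

\begin{lem}\label{virial}
Let $t_0=3\sqrt N\diam D$. For every $L$ there is $\delta>0$ such that no regular trajectory with $|v(0)|=1$ satisfies $\Lambda(t_0)\le L$ and $S(t_0)+G(t_0)\le\delta$.
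\end{lem}

\begin{proof}
Suppose that there are such trajectories with $\delta\to0$. Parametrise them by $s=t+\Lambda(t)$. Each collision becomes an interval on which $t,x$ are constant and $v$ is affine. Then
\begin{equation}\label{limit}
x'=t'v,\qquad v'=\sum_{i<j}\lambda_{ij}'\nabla g_{ij}(x)+f',
\end{equation}
where the $\lambda_{ij}$ are nondecreasing and $f$ collects the wall jumps. Extend these functions by constants to $[0,t_0+L]$. They are uniformly Lipschitz, so a subsequence converges uniformly, and \eqref{limit} holds in the limit. We also have $|v|\le1$ and $\int|v|^2t'\,ds=t_0$ in the limit. Since $|v_i|\le\sqrt\delta$ during wall collisions of ball $i$, the limit $f_i$ is locally constant where $v_i\ne0$.

Order the intervals of the pair collisions by decreasing length, and arrange that each of them converges. On a nondegenerate limit interval, $v'$ is a nonnegative multiple of some $\nabla g_{ij}$, so $\langle x,v'\rangle\ge0$. Let $B$ be the complement of these closed intervals, and put $u_{ij}=\langle\nabla g_{ij}(x),v\rangle$. During a collision of $i$ and $j$, $|u_{ij}|$ is at most the length of its interval. Thus, if $s\in B$ and $u_{ij}(s)\ne0$, only long intervals could contribute to $\lambda_{ij}$ near $s$. Their limits miss $s$, so $\lambda_{ij}$ is constant near $s$.

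Almost everywhere on $\{v_i=0\}$ we have $v_i'=0$. Almost everywhere on $\{u_{ij}=0\}$ we have
\[
\langle\nabla g_{ij},v'\rangle=-t'\langle v,\nabla^2g_{ij}\,v\rangle\le0,
\]
because $g_{ij}$ is convex. Multiplying the second equation in \eqref{limit} by $v'$, we get $|v'|^2\le0$ almost everywhere on $B$. Hence $\langle x,v\rangle'\ge|v|^2t'$ almost everywhere, and $\langle x,v\rangle$ increases by at least $t_0$. This contradicts $|\langle x,v\rangle|\le\sqrt N\diam D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $V=|v(0)|$ be large. Let $\rho$ be the minimum of $t_0/V$ and the first time at which $S+G\ge V^2/2$.

\step{Step 1: The number of wall collisions.} Evaluate $n,S,G,\Lambda$ at $\rho\wedge t_m$. The cross term $\langle e(x),v\rangle$ has derivative $O(|v|^2)$ between collisions. By \eqref{field} it increases at a pair collision by at least $c_0$ times the size of the jump. At a wall collision it changes by at most $|w^-|+|w^+|$. Therefore
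\begin{equation}\label{Lambda}
\Lambda\le C(V+n+S+G).
\end{equation}
Moreover, $S\le3V^2$, and $\E G\le C_1\E n$ by \eqref{maxwell}.

Divide the trajectory into consecutive blocks of $\kappa$ wall collisions, with $\kappa$ given by Lemma \ref{blocks} at the start of each block. Sum the inequality of that lemma over the blocks which start before $\rho\wedge t_m$. At most $t_0V$ completed blocks last longer than $V^{-2}$, and the last block contributes at most $2C_\varepsilon$. So $\E n\le C_\varepsilon(t_0V+2)+\varepsilon\E\Lambda$. Insert \eqref{Lambda} and fix a small $\varepsilon$ to obtain
\begin{equation}\label{count}
\E(n+G)\le C_2V+\tfrac14\E S.
\end{equation}
The right side is bounded in $m$. Hence only finitely many wall collisions occur up to $\rho$, and \eqref{Lambda} and \eqref{count} hold at $\rho$.

\step{Step 2: Decay of the energy.} Suppose that $\E S(\rho)<4C_2V$. Then $\E(S+G+\Lambda)(\rho)\le C_3V$, so some regular trajectory has $(S+G+\Lambda)(\rho)\le C_3V$. For large $V$ it has $\rho=t_0/V$. Divide its velocities by $V$ and multiply time by $V$. The result contradicts Lemma \ref{virial} with $L=C_3$, once $C_3/V\le\delta$. Thus there is $V_0$ such that $\E S(\rho)\ge4C_2V\ge2$ for $V>V_0$, and \eqref{count} gives
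\[
\E\big[|v(\rho)|^2+n(\rho)\big]\le V^2-1.
\]
Iterate this as long as $|v|>V_0$. The sum of $|v|^2$, $n$ and the number of iterations is a nonnegative supermartingale. Hence the iteration ends, and $\E n(\sigma)\le|v(0)|^2$.

\step{Step 3: Nonexplosion.} If $|v|\le V_0$, then \eqref{gentle} shows that a fixed number of $1$-gentle emissions takes a time at least $c$. With probability bounded below, therefore, that many wall collisions take a time at least $c$. By Step 2 the process returns to $\{|v|\le V_0\}$ after each such attempt. The conditional Borel--Cantelli lemma gives $t_m\to\infty$.
\end{proof}

For Theorem \ref{thm2} we introduce a control system. To allow an induction, we consider $r\le N$ movable balls in a permutation invariant component $\Omega_r$, together with a finite set $O\subset\bar D$ of centres of \emph{frozen} balls. Frozen balls may touch each other and the wall. If $O\ne\emptyset$, we assume that
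\begin{equation}\label{overlap}
\text{some configuration in $\bar\Omega_r$ has a centre at distance less than $a$ from $O$.}
\end{equation}
These conditions are inherited if we freeze some, but not all, of the balls of a configuration in $\bar\Omega_r$. Indeed, the projection of $\Omega_r$ to the remaining balls is connected and permutation invariant, and exchanging a remaining ball with a newly frozen one gives \eqref{overlap}.

The states of the control system are the wall states of the $r$ balls whose centres are all at distance more than $a$ from $O$. The waiting ball $k$ is the \emph{probe}. For any other ball $j$, movable or frozen, let $B_j$ be the closed ball of radius $a$ about $x_j$. A set is \emph{clear} if it misses every $B_j$. A point of the wall is \emph{accessible} if a clear path in the wall joins it to $x_k$.

A \emph{blade} $K$ is the intersection of $\bar D$ with a closed two-dimensional half-plane whose edge meets $D$. Its \emph{arc} is $K\cap\partial D$. We say that ball $j$ is \emph{exposed in the direction} $\omega$, $|\omega|=1$, if some blade with accessible arc meets $B_j$ only at the point $x_j-a\omega\in D$ and misses all other $B_l$. There are four moves.
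\begin{enumerate}
\item[(S)] \emph{Slide.} Move the probe to an accessible point.
\item[(K)] \emph{Kick.} If a movable ball $j$ is exposed in the direction $\omega$, add $s\omega$ to $v_j$, for any $s>0$.
\item[(W)] \emph{Wait.} Keep the probe fixed and let the other balls move for a positive time. They may have regular collisions with each other, but must not touch the probe, the wall or a frozen ball.
\item[(E)] \emph{Emit.} Proceed as in (W), except that at one intermediate time, at which there is no pair contact, exactly one further ball $l$ reaches the wall. One of $k,l$ is then given any inward velocity, and the other becomes the probe.
\end{enumerate}
A set of states is \emph{invariant} if no move leads out of it.

The parameters of a move are the end point, the vector $s\omega$, the duration and the emitted velocity. The final state depends smoothly on them and on the initial state. A move remains possible under small changes of these data, even if the frozen balls move a little. For (K), this is seen by applying a rigid motion to the half-plane. With the durations fixed, the map from the initial state and the other parameters to the final state is a submersion. It follows that the closure and the interior of an invariant set are invariant.

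We say that a state is of \emph{type I} if a frozen ball is exposed. It is of \emph{type II} if, on waiting, the first new contact is a single one, with nonzero normal velocity, between a frozen ball and a movable ball, called the \emph{striker}. Both conditions are open.

\begin{proposition}\label{control}
Let $F$ be a nonempty invariant set.

(1) If $O=\emptyset$, then the interior of $F$ is dense.

(2) If $O\ne\emptyset$, then $F$ contains a state of type I, or it contains states of type II with a common striker $i$ for which $(x_i,v_i)$ covers an open set.
\end{proposition}

\begin{proof}
For $r=1$, part (1) follows by sliding and part (2) from Lemma \ref{geometry} in the Appendix. Let $r\ge2$ and assume the proposition for fewer balls.

\step{Step 1: Either $F$ has an interior point, or the conclusion of (2) holds.} Consider the smooth submanifolds $\M\subset F$ of the largest possible dimension. Call a ball $j\ne k$ \emph{controlled} at $z\in\M$ if $T_z\M$ contains the space $E_j$ of all variations of $(x_j,v_j)$ alone.

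Every exposed movable ball is controlled. Indeed, if the direction of a kick were not tangent to $\M$, the kicked states would contain a manifold of larger dimension. Since $\omega$ can vary in an open set, every variation $(0,p)$ of $(x_j,v_j)$ is tangent. The same applies after a short wait $t$, which makes the variations $(-tp,p)$ tangent too. In the same way, slides show that the directions of the probe are tangent.

Choose $\M$ and $z$ with as many uncontrolled balls as possible. Being uncontrolled is an open condition, so the same balls are uncontrolled near $z$. Thus, locally, $\M=U\times\M'$, where $U$ is an open set of states of the probe and the controlled balls. If all balls are controlled, then $\M$ is open.

Otherwise use Lemma \ref{geometry} to find a ball $j$ exposed at $z$ in a direction $\omega$. If it is frozen we are done, so suppose that it is controlled. Freeze the uncontrolled balls. Let $z_0$ be the state of the smaller system with the same positions, $v_j=\omega$, and all other velocities zero. By induction, some sequence of moves leads from $z_0$ to a state of type I or II for the enlarged frozen set.

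In the original system, kick $j$ by $s\omega$ with $s$ large. After velocities are divided by $s$ and time is multiplied by $s$, the controlled balls are close to $z_0$ and the uncontrolled ones are almost at rest. So the above moves can be carried out from all points of $\M$ near $z$, while the uncontrolled balls move freely. Keeping the durations fixed, we obtain a manifold $\M_1=U_1\times\M_1'\subset F$, with $U_1$ open, of the same dimension and with the same uncontrolled balls. On it, a frozen or uncontrolled ball $l$ is exposed or is about to be hit by a controlled ball $i$.

If $l$ is frozen, this is the conclusion of (2). If $l$ is uncontrolled, it cannot be exposed, so it is about to be hit. Take a covector which annihilates a tangent space of $\M_1'$ and is nonzero on $E_l$. Wait for a fixed time, until just after the collision. By Lemma \ref{collision}, both $i$ and $l$ are uncontrolled at some point of the image of $\M_1$. The other uncontrolled balls remain so, because they move freely. This contradicts the choice of $\M$ and $z$.

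\step{Step 2: Proof of (1).} Let $O=\emptyset$. By Step 1 we may replace $F$ by the closure of its interior, and we must show that it contains all states. We claim that if a move leads from $z$ into $\intr F$, then $z\in\intr F$.

Let $K$ be either $\{x_k\}$ or a blade whose arc contains $x_k$. Consider the billiard in which the other $r-1$ balls collide elastically and are reflected specularly at the wall and at distance $a$ from $K$. Its regular trajectories do not leave $F$. Indeed, a reflection at the wall is a move (E), and a reflection from a point of $K\cap D$ is a kick. A reflection from a point of $K\cap\partial D$ is a limit of kicks made slightly earlier, by Lemma \ref{geometry}(2).

Suppose that a regular billiard trajectory leads from $z$ into $\intr F$. By (F2) and Poincar\'e recurrence, almost every nearby state with the same probe position is a limit of points of $F$. Since $F$ is closed and the probe can slide, $z\in\intr F$. This proves the claim for (W). For (S) it is obvious.

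For (K), slide the probe to the arc of the blade. Let $z^\pm$ be obtained from $z$ by setting $v_j\cdot\omega=\pm u$, with $u$ large. A further kick gives $z^+\in\intr F$. The billiard reflects $z^-$ to $z^+$, so $z^-\in\intr F$. A kick leads from $z^-$ to $z$.

For (E), fix the configuration with $k$ and $l$ on the wall and the velocities of the other balls. Each outgoing state is obtained from an incoming one by specular reflection, and each incoming state leads to every outgoing one. So if one outgoing state is in $\intr F$, then all outgoing and incoming states are. The claim is proved.

It follows that $F\setminus\intr F$ is invariant. It has no interior, so it is empty by Step 1. Thus membership of $F$ does not depend on the velocities and is locally constant in the configuration. By the argument for (E), it extends to a locally constant function on the set of configurations in $\bar\Omega_r$ with at least one wall contact and no pair contact. This set is connected. It is the image of $\Omega_r$ under the continuous map which dilates a configuration about its centroid until it touches the wall. Part (1) follows.

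\step{Step 3: Proof of (2).} Suppose that the conclusion fails. By Step 1, $U=\intr F$ is nonempty. It is invariant and contains no state of type I or II. Consider a move from $U$ which would be allowed if $O$ were absent.

A slide cannot meet a frozen ball, by Lemma \ref{geometry}. Neither can the path or the blade used in a kick. Otherwise we could displace the kicked ball slightly away from the blade, staying in $U$, and apply the same lemma. For (W) and (E), and almost all initial states and parameters, a first contact with a frozen ball would be transversal and would coincide with no other event. The state just before it would be a type II state of $U$. So almost all these moves avoid $O$.

Hence $\bar U$ is invariant for the system without $O$, and by (1) it contains all wall states. However, by \eqref{overlap} some configuration in $\Omega_r$ has a centre $x_i$ at distance less than $a$ from $O$. Dilate it about $x_i$ until it touches the wall, and perturb it so that there is only one contact. This gives a wall state outside $\bar U$, a contradiction.
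\end{proof}

We return to the hard sphere process, for which $r=N$ and $O=\emptyset$.

\begin{lem}\label{small}
There are nonempty bounded open sets $A,A'\subset\Sigma$, a bounded interval $I$, an integer $m_*$ and $c_*\in(0,\frac12)$ such that, from every state of $A\cap\X$, the law of $(t_{m_*},Z_{m_*})$ dominates $c_*$ times the uniform law on $I\times A'$. Every $z\in\Sigma$ has a neighbourhood from which $A$ is visited within a bounded number of wall collisions with probability bounded below.
\end{lem}

\begin{proof}
We first approximate the moves by regular trajectories from wall state to wall state. For (S), send the probe at high speed along a polygon of short clear chords. For (W), send it along a very short chord, so slowly that it arrives at the required time. The same works for (E) when $l$ is emitted. When $k$ is emitted, let it arrive just after $l$, and send $l$ on a slow short flight.

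For (K), put $c=x_j-a\omega$. The blade contains a chord tangent to $B_j$ at $c$. Slide to an end $y$ of this chord. Let $\omega_\eta$ be the unit vector along $\omega+\eta(c-y)$. In the frame of ball $j$, shoot the probe towards $c_\eta=x_j-a\omega_\eta$. Since
\[
(c_\eta-y)\cdot\omega_\eta=\eta|c-y|^2+O(\eta^2),
\]
we can choose the speed, of order $1/\eta$, so that $j$ receives the impulse $s\omega_\eta$. The probe flies on to the wall near the other end of the chord, and slides back. All these approximations are locally uniform and continuous in the state and the parameters.

Let $z_*$ be a wall state with all balls at rest. By Proposition \ref{control}, the set reached from $z_*$ by moves has interior points. By Sard's theorem, the final state of some sequence of moves is a submersive function of the parameters. By the above approximation and Brouwer's theorem, the set of wall states reached by regular trajectories also has interior points. Sard's theorem now gives a regular trajectory whose final wall state is a submersive function of the emitted velocities.

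Precede this trajectory by a flight along a short chord and back. The speed of this flight affects only the total time, so $(t_{m_*},Z_{m_*})$ becomes a submersive function too. The densities in \eqref{maxwell} are locally bounded below for inward velocities. The first assertion follows from the implicit function theorem, with $A$ a neighbourhood of $z_*$. By Proposition \ref{control} and the approximation, a regular trajectory leads from any $z\in\Sigma$ into $A$. This gives the second assertion.
\end{proof}

The last assertion must be made uniform near configurations with several contacts. Let $h_m(\zeta)$ be the probability that one of $Z_1,\dots,Z_m$ lies in $A$.

\begin{proposition}\label{uniform}
For every $R$ there are $m$ and $c>0$ such that $h_m(\zeta)\ge c$ for all $\zeta\in\X$ with $|v|\le R$.
\end{proposition}

\begin{proof}
Call a sequence $(\zeta_p)$ in $\X$ \emph{bad} if $h_m(\zeta_p)\to0$ for each $m$. If the proposition fails, there is a bounded bad sequence. Let $\T\subset\bar\Omega\times\R^{dN}$ be the set of limits of bad sequences. Call a point \emph{active} if it is the limit of a bad sequence of wall states, which we may take to have a common waiting ball. Both sets are closed, by a diagonal argument.

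Running a bounded bad sequence to its first wall collisions shows that active points exist. Let $q$ be the least number of contacts of an active point. By Lemma \ref{small}, $q\ge2$.

Suppose that we follow each $\zeta_p$ up to a stopping time, through boundedly many wall collisions, on an event whose probability is bounded below. By the Markov property, the expectation of each $h_m$ on this event tends to zero. So we can select outcomes in these events whose final states form a bad sequence. By a diagonal argument, we can even prescribe any inward vector as the limit of an emitted velocity.

A \emph{cluster} of a configuration is a connected component of the graph of pair contacts which has at least one contact, possibly with the wall. It is \emph{quiet} if its balls have a common velocity, and this velocity is zero in case the cluster touches the wall.

\step{Step 1: Two operations on $\T$.}

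\emph{Transport.} Take a point of $\T$ whose clusters are quiet, apart from at most one single ball which is waiting along the bad sequence. Let the quiet clusters translate rigidly, forming no new contact before time $t$. Let the other balls follow a trajectory which is regular before $t$. Then the state reached at $t$, before any collision at that time, is in $\T$. If a moving ball reaches the wall at $t$, the configuration is that of an active point.

Indeed, along the bad sequence the kinetic energy of a quiet cluster about its centre of mass tends to zero, and pair collisions conserve it. For clusters at the wall we ask for $\eta$-gentle emissions. By \eqref{gentle} there are boundedly many of them, and the speeds stay below $C\eta$. For the other balls we ask for emissions close to the prescribed ones. These requirements have probability bounded below. Now let the tolerances tend to zero.

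\emph{Resolution.} Let a bad sequence converge to any $(x,v)$. Whenever the time to the next collision tends to zero along a subsequence, carry out that collision, passing to a subsequence on which its contact is fixed. In the limit a pair collision is a reflection of $v$. At wall collisions prescribe $\eta$-gentle limits from a given countable dense set $\W\subset\R^d$. By \eqref{gentle} and (F1), the procedure ends after finitely many steps at some $(x,v^+)\in\T$. We have
\begin{equation}\label{apriori}
|v^+-v|\le C(M+\eta),
\end{equation}
where $M$ bounds the normal velocities of $v$ at the contacts of $x$.

The free motion $x+tv^+$ stays in $\bar\Omega$ for small $t>0$, the corresponding states lie in $\T$, and their clusters are quiet. A pair contact persists only if the two velocities are equal. Let $t^*>0$ be the first time at which a moving ball reaches the wall. If no new pair contact forms up to $t^*$, transport shows that $x+t^*v^+$ is the configuration of an active point.

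\step{Step 2: Some active point with $q$ contacts has a waiting ball which touches no other ball.} Take any active point $(x,v)$ with $q$ contacts. Perturb $e(x)$ so that, for each ball $l$ on the wall, its $l$-th component has a nonzero tangential part, with unit direction $\hat e_l$. Resolve with a small $\eta$ and the following modification: if $|w^-_{\rm tan}|<1$, add $2\hat e_l$ to the target velocity $w^-_{\rm tan}+\eta\nu$. Include this vector in $J_m$, and reduce $c$ and the allowed error accordingly. Lemma \ref{impulse} still applies, so the procedure ends, and $v^+$ is bounded uniformly in $\eta$. Choose each emitted velocity different from the current velocities of all other balls.

Let $l$ be the last ball emitted. By strict convexity, each later impulse on $l$ has an outward normal component comparable to its size. The final normal velocity of $l$ is not outward, so these impulses add up to $O(\eta)$. Thus $v_l^+$ has tangential speed at least $1/2$ and normal speed $O(\eta)$. Hence $t^*\to0$ as $\eta\to0$, and for small $\eta$ every contact at $t^*$ is a contact of $x$.

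Suppose that $l$ touches another ball. Then its cluster has unequal velocities after the last emission, and pair collisions preserve this property. So a pair contact is lost at $t^*$, contrary to the definition of $q$. The state just before the last emission is therefore the required point.

\step{Step 3: The other clusters are quiet.} Let $(x,v)\in\T$ have $q$ contacts. Suppose that a ball $k$ touches only the wall, and that it is either waiting along the bad sequence or has outward normal velocity. We claim that all other clusters are quiet.

Resolve with $\eta=1$, but emit $k$ along a short chord which it traverses in a small time $t'$. The other balls have countably many possible final velocities, bounded by \eqref{apriori}. So we can choose $t'$ different from all their possible arrival times at the wall, and so small that every contact at $t^*\le t'$ is a contact of $x$.

A cluster which is not quiet stays so during the resolution, since pair collisions conserve its momentum and energy, and an emission leaves it with nonzero energy. If $t^*<t'$, the contact of $k$ is lost. If $t^*=t'$, a cluster which is not quiet has lost a contact. Either loss contradicts the definition of $q$, and the claim follows.

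\step{Step 4: Hitting a cluster.} Start from the point given by Step 2, with waiting ball $k$. Freeze the other clusters, which exist because $q\ge2$, and are quiet by Step 3. By Lemma \ref{geometry} some ball is exposed. If it is not frozen, kick it by $s\omega$ with $s$ large, and apply Proposition \ref{control}(2) to the states reached from the rescaled limit $z_0$, as in Step 1 of that proof. In the second alternative, Sard's theorem gives a sequence of moves for which the state of the striker is a submersive function of the parameters. For large $s$, this remains true of its state relative to the slowly moving target.

By transport and the approximation in Lemma \ref{small}, all the states obtained are active. We can therefore arrange that a ball $i$ hits a single ball $j$ of a quiet cluster $\mathcal C$, with normal $\omega=(x_j-x_i)/a$, in one of two ways.
\begin{enumerate}
\item[(I)] The ball $i$ is the probe, shot as in Lemma \ref{small}. The normal can be chosen in an open set. The normal relative speed is $1$, and the tangential speed is as large as we wish.
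\item[(II)] The pair $(\omega,v_i-v_j)$ can be chosen in an open set. The probe is on a short slow flight, which ends as soon after the impact as we wish.
\end{enumerate}
The state at impact lies in $\T$. We resolve it with $\eta=1$, and show that the data can be chosen so that $\mathcal C$ is no longer quiet and $v_i^+\ne v_j^+$. Work in the frame in which $\mathcal C$ was at rest. Let $\bar x$ be its centroid. If $\bar x\ne x_j$, choose $\omega$ not parallel to $\bar x-x_j$.

Suppose first that no ball of $\mathcal C$ is emitted, and that its balls end with a common velocity $u$. All external impulses act on $j$ in the direction $\omega$, so $u$ is a positive multiple of $\omega$. If $\mathcal C$ touches the wall, it is therefore not quiet. Otherwise it has at least two balls. Conservation of angular momentum about $x_j$ gives $\bar x=x_j$. Then the virial $\sum_{l\in\mathcal C}(x_l-x_j)\cdot v_l$ vanishes at the beginning and at the end. It increases strictly at every internal collision with nonzero impulse, so there were none. Thus only $j$ moves, a contradiction.

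Suppose next that some ball of $\mathcal C$ is emitted. Pair collisions act on the vector $((v_l)_{l\in\mathcal C},v_i\cdot\omega)$ by finitely many reflections, which generate a countable group. The vectors for which $\mathcal C$ is at rest form a line. So $\mathcal C$ can end at rest only if its last emitted velocity lies in a certain countable union of lines in $\R^d$. Choose $\W$ disjoint from this union.

The part of $v_i$ orthogonal to $\omega$ does not change in the resolution. In case (I) it is large, so $v_i^+\ne v_j^+$ by \eqref{apriori}. In case (II), once $\omega$, $v_i\cdot\omega$ and $\W$ are fixed, $v_j^+$ belongs to a countable set. We choose the orthogonal part so that $v_i^+$ avoids this set.

In both cases the probe is due at the wall after an arbitrarily short time. By \eqref{apriori}, the only possible contacts at $t^*$ are the $q-1$ old contacts of the clusters and the wall contact of the probe. By the definition of $q$, all of them are present. Step 3 applies at $t^*$ and shows that $\mathcal C$ is quiet. This contradiction proves the proposition.
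\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $m$ from Proposition \ref{uniform} with $R=V_0$. Wait until $|v|\le V_0$, run the process for $m$ wall collisions, and repeat. Each attempt visits $A$ with probability at least $c$, and ends with $\E|v|^2\le V_0^2+Cm$. By Theorem \ref{thm1}, the expected number of wall collisions before a visit to $A$ is at most $C(1+|v|^2)$. By \eqref{flight}, the expected time satisfies the same bound when the initial state is a wall state.

We use the splitting construction of \cite{AN,Nummelin}. At successive visits to $A$, spaced by at least $m_*$ wall collisions, Lemma \ref{small} lets us declare a success with probability $c_*$. Given success, the duration of the trial and its final wall state are uniform on $I\times A'$ and independent of the past. The process after a success is thus independent of the times of this and all earlier successes, and its law does not depend on $\zeta$. The first success comes after an almost surely finite time. The later cycle lengths have finite mean, by the preceding paragraph. They have a density, since each contains an independent uniform summand.

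A regenerative process whose cycle length has a density and a finite mean converges in total variation to its normalised mean occupation measure over one cycle \cite[Section VI.1]{Asmussen}. This gives a limit $\mu$ which is the same for all $\zeta\in\X$. It is therefore the unique invariant probability measure.

Finally, let $P_t^0$ correspond to a constant temperature. The invariant flux measure described in Section 2 corresponds in continuous time to the Gibbs measure $\mu^0$, which is thus the limit for $P^0_t$. The laws of the two processes up to any $t_m$ are equivalent, and neither explodes. So $P_t(\zeta,\cdot)$ and $P^0_t(\zeta,\cdot)$ are equivalent. If $\mu(B)=0$, then some $\zeta$ has $P_t(\zeta,B)=0$ for all integers $t$, and hence $\mu^0(B)=\lim P^0_t(\zeta,B)=0$. The converse is proved in the same way.
\end{proof}

\section{Appendix}

Two geometric lemmas remain to be proved. The first is the place where $d\ge3$ is needed.

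\begin{lem}\label{geometry}
(1) Colour the balls other than the probe black and white. Take a path in the wall starting at $x_k$, possibly together with a blade whose arc contains its end point. If their union misses every white $B_j$ and meets a black one, then some black ball is exposed. In particular, if there is any ball besides the probe, then some ball is exposed.

(2) Let $c\in\partial D$ be accessible. If $B_j$ is sufficiently close to $c$, in terms of a lower bound for the distance from $c$ to the other $B_l$, then $j$ is exposed in the direction of $x_j-c$.
\end{lem}

\begin{proof}
For $c\in\partial D$, a unit vector $\theta\perp\nu(c)$ and $p\in D$, put
\[
K_p=\bar D\cap\big(p+\R\theta-\R_+\nu(c)\big).
\]
By strict convexity this blade shrinks to $c$ as $p\to c$. If $x_j-p$ is orthogonal to $\theta$ and $(x_j-p)\cdot\nu(c)>0$, then $p$ is the point of $K_p$ nearest to $x_j$. To prove (2), take $\theta$ orthogonal to $\nu(c)$ and $x_j-c$, and move $p$ from $c$ towards $x_j$ until it reaches $B_j$. The ends of the edge trace clear paths from $c$.

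For (1), suppose first that the path or the arc meets a black $B_j$. Take a point $y$ shortly before the first such point, and consider the caps
\[
C_h=\{p\in\bar D:(p-y)\cdot\nu(y)\le h\}.
\]
Let $h>0$ be the least number for which $C_h$ is not clear. This cap is small, so it misses the white balls. Each ball which meets it does so at one point of its flat base. If one of these points is in $D$, take a chord of the base through it which avoids the other contact points. Two different balls cannot touch the base at the same point of $D$. So a blade in $C_h$ with this edge, perpendicular to the base, exposes a black ball.

Otherwise take a contact point $c\in\partial D$. For every $B_l$ containing $c$, the vector $x_l-c$ is normal to $C_h$ at $c$. Hence all these centres lie in the plane $\Pi=c+\operatorname{span}(\nu(c),\nu(y))$. Take $\theta\perp\Pi$. Choose $p\in\Pi\cap\intr C_h$ near $c$ with different distances to these centres. Then $K_p$ is clear. Its arc is accessible, since its edge lies in a smaller cap. Move $p$ towards the nearest centre until the distance is $a$. The other distances stay larger than $a$, so that ball is exposed.

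Suppose now that the path and the arc are clear. Translate the edge of the blade so that the blade shrinks towards a point of the arc, and take the smallest of these blades which is not clear. It touches some black balls at points of $D$. Their distances to the blade equal their distances to the half-plane, and are $C^1$ functions of a rigid displacement of it. The differentials of these functions are distinct, because each determines the oriented line from the contact point to the centre, and hence the centre. So there is a nearby clear blade for which the distances are distinct. Translate it towards the nearest centre until it touches that ball. This ball is exposed.

For the last assertion of (1), colour all balls black and take a blade containing $x_k$ and another centre.
\end{proof}

\begin{lem}\label{collision}
Fix the initial state of ball $j$ and a nonzero linear form $\xi$ on its variations. Suppose that, for an open set of initial states of ball $i$, the two balls collide transversally before time $t$. Regard $\xi$ as a form on the variations of the two states at time $t$. Then, for some initial state of $i$ in this set, $\xi$ is nonzero both on $E_i$ and on $E_j$.
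\end{lem}

\begin{proof}
Fix a collision time $\tau$ which occurs. Describe the incoming free trajectory of $j$ by its position and velocity at time $\tau$, and write $\xi=\xi^x\cdot\delta x+\xi^v\cdot\delta v$. The normal $\omega=(x_j-x_i)/a$ can be varied in an open set. Choose it neither parallel nor orthogonal to any nonzero vector among $\xi^x,\xi^v$. At the collision, $v_j^-=v_j^+-s\omega$ with $s>0$.

Suppose that $\xi$ vanishes on $E_i$. With the outgoing trajectory of $j$ fixed, we can vary the vector $s\omega$ and the collision time freely. The first variation has $\delta x=0$ and arbitrary $\delta v$, so $\xi^v=0$. The second has $\delta v=0$ and a nonzero $\delta x$ parallel to $\omega$, so $\xi^x\cdot\omega=0$. Thus $\xi=0$, a contradiction.

Suppose that $\xi$ vanishes on $E_j$. With the outgoing trajectory of $i$ and the collision time fixed, the only constraints are $x_j=x_i+a\omega$ and $v_j^-\cdot\omega=v_i^+\cdot\omega$. Varying $v_j^-$ orthogonally to $\omega$ shows that $\xi^v$ is parallel to $\omega$, and hence zero. Varying $\omega$ then shows the same for $\xi^x$. This is again a contradiction.
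\end{proof}

\end{document}
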